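\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\HLh}{\widehat{\mathit{HL}}}
\newcommand{\HLt}{\widetilde{\mathit{HL}}}

\begin{document}

\title{The grid determinant is Hartley's determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benheddi and Cimasoni proved that the Euler characteristic of link Floer homology is the Conway function times a standard factor, with no ambiguity in the sign or in the powers of the variables. We derive this theorem directly from the definitions. Every way of cutting a link diagram into overpasses and underpasses yields a matrix whose rows and columns sum to zero, and its normalized cofactor does not depend on the cuts. Cutting next to the crossings gives Hartley's formula for the Conway function. Cutting at the corners of a grid diagram gives the Euler characteristic.
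\end{abstract}

\maketitle

\section{Introduction}

The multivariable Alexander polynomial~$\Delta_L$ of an oriented link~$L=L_1\cup\dots\cup L_\mu$ in~$S^3$ is an element of~$\bbZ[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ that is only determined up to a unit. Its symmetry can be used to fix the powers of the variables, but it leaves the sign open.

A normalization that includes the sign was proposed by Conway~\cite{Con} in 1970 and constructed by Hartley~\cite{Har} in 1983, by means of Fox calculus. This is the \emph{Conway function}~$\nabla_L$. Up to a unit, it equals~$\Delta_L(t_1^2,\dots,t_\mu^2)$ if~$\mu>1$, and~$\Delta_L(t_1^2)/(t_1-t_1^{-1})$ if~$\mu=1$.

A second normalization comes from the \emph{link Floer homology} of Ozsv\'ath and Szab\'o~\cite{OS}, which was described in terms of grid diagrams in~\cite{MOS,MOST}. This is a finite-dimensional~$\bbZ_2$-vector space~$\HLh(L)$, with a Maslov grading~$d\in\bbZ$ and an Alexander grading~$s\in(\frac12\bbZ)^\mu$. Its Euler characteristic
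\[
\chi(\HLh(L);t_1,\dots,t_\mu)=\sum_{d,s}(-1)^d\dim\HLh_d(L,s)\,t_1^{s_1}\cdots t_\mu^{s_\mu}
\]
was expressed in terms of~$\Delta_L$, up to a unit, in~\cite{OS,MOST}. Benheddi and Cimasoni then showed that the two normalizations agree.

\begin{theorem}[\cite{BC}]\label{main}
For every oriented link~$L\subset S^3$ with~$\mu$ components,
\[
\chi(\HLh(L);t_1,\dots,t_\mu)=\prod_{k=1}^\mu(t_k^{1/2}-t_k^{-1/2})\,\nabla_L(t_1^{1/2},\dots,t_\mu^{1/2})
\]
in~$\bbZ[t_1^{\pm1/2},\dots,t_\mu^{\pm1/2}]$.
\end{theorem}

Their proof, the only one we know of, goes through an axiomatic characterization. They define a function of rectangular diagrams and check its invariance under Cromwell's moves~\cite{Cro}. They then verify Jiang's five relations~\cite{Jia}, one of which compares six diagrams. Finally, they relate their function to the grid complex, and remove a remaining monomial using the symmetries of both invariants.

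\medskip

The purpose of this note is to give a shorter proof, in which both sides are computed on one fixed diagram. We cut this diagram into overpasses and underpasses, and record how they meet in a matrix whose rows and columns sum to zero. The normalized cofactor of this matrix is independent of the cuts, by an expansion along a line with a single non-zero entry. For one choice of cuts, the matrix is Hartley's with its rows and columns rescaled. For another choice, it is the matrix of mixed second differences of the grid matrix.

The argument needs no grid moves, skein relations or symmetry theorems, nor the equality up to a unit. Apart from the existence of the two invariants, the only result quoted is the standard relation between~$\HLh$ and the fully blocked grid homology, recalled in paragraph~\ref{sub:HL}.

Several ingredients have a history. Overpasses and underpasses go back to Torres and Fox~\cite{TF}; see also~\cite[Chapter VI]{CF}. The linear relations among the rows and among the columns of the Alexander matrix underlie Hartley's definition, and Laplacian matrices were used to compute Alexander polynomials in~\cite{Crow,SW}, among others. The grid matrix and the description of the Alexander grading by winding numbers come from~\cite{MOST}. Both~\cite[Section 6]{MOST} and~\cite{BC} take differences of the columns of the grid matrix, which leads to Neuwirth's presentation of the link group. Our point is that differences of the columns \emph{and} of the rows lead to a matrix of the same kind as Hartley's, so that the signs can be compared directly.

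\medskip

In Section~\ref{sec:model}, we recall Hartley's formula, define a function~$Z_D$ of a diagram cut into passes, and prove that~$Z_D=\nabla_L$. In Section~\ref{sec:grid}, we evaluate~$Z_D$ on a grid diagram and deduce Theorem~\ref{main}. Section~\ref{sec:other} contains brief remarks on other models.


\section{A model for the Conway function using overpasses and underpasses}\label{sec:model}

We write~$t=(t_1,\dots,t_\mu)$, $t^2=(t_1^2,\dots,t_\mu^2)$ and~$t^s=t_1^{s_1}\cdots t_\mu^{s_\mu}$, and denote by~$e_1,\dots,e_\mu$ the standard basis of~$\bbZ^\mu$. Throughout,~$D$ is a connected diagram of~$L$ in which every component is the lower strand of some crossing. Any link has such a diagram.

For a point~$p$ of the plane off~$D$, let~$a(p)\in\bbZ^\mu$ be the vector of winding numbers of~$L_1,\dots,L_\mu$ around~$p$. It vanishes on the unbounded region, and increases by~$e_k$ when~$p$ crosses~$L_k$ from right to left. The \emph{weight} of a region is the value on it of
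\[
w=t^{2a}\,.
\]
If~$p$ lies on~$L_k$ and is not a crossing, we define~$a(p)$ as the mean of the values of~$a$ on the two sides of~$L_k$ at~$p$. The jump of the weight at such a point is
\begin{equation}\label{eq:jump}
f(p):=w(\text{left side})-w(\text{right side})=(t_k-t_k^{-1})\,t^{2a(p)}\,.
\end{equation}

\subsection{Hartley's construction of~$\nabla_L$}\label{sub:hartley}

Number the crossings of~$D$ from~$1$ to~$m$, and let~$x_i$ be the Wirtinger generator of the arc that starts at the~$i^{\mathrm{th}}$ crossing. Let~$R_i$ be the region at this crossing that lies to the right of both strands. The relator~$r_i$ is read along a small anticlockwise loop around the crossing, starting in~$R_i$. One writes~$x_j$ when the loop crosses the~$j^{\mathrm{th}}$ arc from right to left, and~$x_j^{-1}$ when it crosses it from left to right.

Let~$\theta$ be the ring homomorphism with~$\theta(x_j)=t_k^2$ when the~$j^{\mathrm{th}}$ arc belongs to~$L_k$, and let~$F$ be the matrix of Fox derivatives~$F_{ij}=\theta(\partial r_i/\partial x_j)$. Note that~$\theta$ sends the word read along any path from the unbounded region to~$R_i$ to the weight~$w(R_i)$.

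Let~$\eta_k$ be the number of crossings whose upper strand is in~$L_k$. Let~$\kappa_k$ be the \emph{curvature} of~$L_k$, that is, the rotation number of its projection. (Equivalently, it is the number of anticlockwise Seifert circles of this projection minus the number of clockwise ones.) Hartley~\cite{Har} defines
\begin{equation}\label{eq:hartley}
\nabla_L(t)=t^{\kappa-\eta}\,\frac{(-1)^{i+j}\det F^{(ij)}}{w(R_i)\,(\theta(x_j)-1)}\,,
\end{equation}
where~$F^{(ij)}$ is obtained from~$F$ by deleting row~$i$ and column~$j$, and proves that this depends only on~$L$. See also~\cite[Section 2.1]{BC} and~\cite[Section 2]{Arc}.

\begin{example}
Draw the positive Hopf link as two anticlockwise circles. Then~$r_1=x_2x_1x_2^{-1}x_1^{-1}$, so~$F_{11}=t_2^2-1$. The region~$R_2$ is unbounded and~$\kappa=\eta=(1,1)$. Taking~$i=j=2$ gives the usual normalization~$\nabla_L=1$.
\end{example}

\subsection{Cuttings of a diagram}\label{sub:cut}

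\begin{definition}
A \emph{cutting} of~$D$ is a finite set~$P$ of points of~$D$, none of them a crossing, that divides each component into closed arcs called alternately \emph{underpasses} and \emph{overpasses}. We require that at every crossing, the lower strand lie in an underpass and the upper strand in an overpass. A pass need not contain any crossing.
\end{definition}

Given a cutting, number its underpasses~$U_1,\dots,U_m$, and let~$V_i$ be the overpass that follows~$U_i$ along the link. We view~$D$ as a directed graph whose vertices are the crossings and the points of~$P$. Each vertex lies on exactly one underpass and exactly one overpass, and~$f$ is constant along each edge.

Go once anticlockwise around a vertex~$v$. The weight jumps by~$+f$ across an outgoing edge and by~$-f$ across an incoming one. Let~$\delta(v)$ be the sum of the jumps across the edges that belong to the overpass through~$v$. The sum of all the jumps around~$v$ is zero, so those across the underpass add up to~$-\delta(v)$. Define an~$m\times m$ matrix~$\Lambda$ by
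\[
\Lambda_{ij}=\sum_{v\in U_i\cap V_j}\delta(v)\,.
\]
Each edge of a pass contributes opposite jumps at its two ends. Hence the sum of~$\delta$ over the vertices of any pass is zero. In other words, the rows and the columns of~$\Lambda$ sum to zero. All the cofactors of such a matrix are equal, and we denote their common value by~$c(\Lambda)$, with~$c(\Lambda)=1$ if~$m=1$. This value does not depend on the numbering of the underpasses.

\subsection{Definition and invariance of the model~$Z_D$}

\begin{definition}
For a cutting~$P$ of~$D$ with~$m_k$ underpasses on~$L_k$, set
\[
N(P)=\prod_{k=1}^\mu(t_k-t_k^{-1})^{m_k}\prod_{p\in P}t^{a(p)}
\qquad\text{and}\qquad
Z_D(t)=t^\kappa\,\frac{c(\Lambda)}{N(P)}\,.
\]
\end{definition}

\begin{proposition}\label{prop:inv}
The function~$Z_D$ does not depend on the cutting.
\end{proposition}

\begin{proof}
Sliding a point of~$P$ along~$D$ without meeting another vertex changes nothing. Up to such slides, a cutting is determined by the number of its points on each stretch of~$D$ between consecutive crossings. The parity of this number is imposed by~$D$: it is odd exactly when the stretch is an upper strand at one end and a lower strand at the other. Any two cuttings therefore have a common refinement, obtained from each of them by inserting pairs of adjacent points.

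So let us insert two points in an edge, and write~$f$ for the value of~\eqref{eq:jump} on that edge. Then~$N(P)$ is multiplied by~$f$, and we must show that the same holds for~$c(\Lambda)$.

Suppose that the edge lies in~$U_i$, which is thus replaced by consecutive passes~$U',V,U''$. The column of~$V$ has the entry~$f$ in row~$U'$, which is its diagonal entry, the entry~$-f$ in row~$U''$, and zeros elsewhere. Delete the row~$U''$ and the corresponding column~$V_i$, and expand along the column~$V$. The result is~$f\det\Lambda^{(ii)}=f\,c(\Lambda)$.

Suppose that the edge lies in~$V_i$, which is thus replaced by~$V',U,V''$. The row of~$U$ has the entry~$f$ in column~$V''$, which is its diagonal entry, the entry~$-f$ in column~$V'$, and zeros elsewhere. Delete the row~$U_i$ and the corresponding column~$V'$, and expand along the row~$U$. The result is again~$f\det\Lambda^{(ii)}$.
\end{proof}

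\subsection{Identification of~$Z_D$ and~$\nabla_L$}

\begin{proposition}\label{prop:nabla}
We have~$Z_D=\nabla_L$.
\end{proposition}

\begin{proof}
Cut the lower strand just before and just after each crossing. Then~$U_i$ is a short arc through the~$i^{\mathrm{th}}$ crossing, and~$V_j$ is the Wirtinger arc of~$x_j$. The entry~$\Lambda_{ij}$ is the sum of the jumps of~$w$ across~$V_j$ along a small anticlockwise loop around~$U_i$. This is the loop along which~$r_i$ is read.

Consider a letter~$x_j^{\pm1}$ of~$r_i$, preceded by the word~$y$. Its contribution to~$F_{ij}$ is~$\theta(y)$ if the exponent is~$+1$, and~$-\theta(yx_j^{-1})$ if it is~$-1$. In both cases, multiplication by~$w(R_i)(\theta(x_j)-1)$ turns this contribution into
\[
w(R_i)\,\theta(yx_j^{\pm1})-w(R_i)\,\theta(y)\,,
\]
which is the jump of~$w$ at that letter. Hence~$\Lambda_{ij}=w(R_i)\,F_{ij}\,(\theta(x_j)-1)$, and~\eqref{eq:hartley} gives
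\[
c(\Lambda)=t^{\eta-\kappa}\,\nabla_L(t)\prod_{i=1}^m w(R_i)(\theta(x_i)-1)\,.
\]

Now let the~$i^{\mathrm{th}}$ crossing have its lower strand in~$L_k$ and its upper strand in~$L_l$. At the two ends of~$U_i$, the function~$a$ takes the values~$a(R_i)+\frac12e_k$ and~$a(R_i)+\frac12e_k+e_l$. So~$U_i$ contributes to~$N(P)$ the factor
\[
(t_k-t_k^{-1})\,w(R_i)\,t_kt_l=w(R_i)(\theta(x_i)-1)\,t_l\,.
\]
Thus~$N(P)=t^\eta\prod_i w(R_i)(\theta(x_i)-1)$, and~$t^\kappa c(\Lambda)/N(P)=\nabla_L(t)$.
\end{proof}


\section{Link Floer homology and Euler characteristic}\label{sec:grid}

We now recall the gradings of the grid complex from~\cite{MOST}, rewrite them in the notation of Section~\ref{sec:model}, and compute~$Z_D$ by cutting at the corners.

\subsection{Grid diagrams and gradings}

A \emph{grid diagram}~$G$ of size~$n$ is an oriented link diagram in~$[0,n]^2$ made of~$n$ horizontal and~$n$ vertical segments, one at each height and one at each abscissa~$\frac12,\dots,n-\frac12$, in which the vertical segments pass over the horizontal ones. Its corners are marked so that horizontal segments run from an~$O$ to an~$X$, and vertical ones from an~$X$ to an~$O$. Let~$\bbO$ and~$\bbX$ be the two sets of markings, let~$\bbO_k$ and~$\bbX_k$ be their subsets on~$L_k$, and set~$n_k=\#\bbO_k$.

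A \emph{state} is a subset~$\bx$ of~$\{0,\dots,n-1\}^2$ with one point in each row and each column. The states and the set~$\bbO$ are graphs of permutations, so they have signatures~$\sgn(\bx)$ and~$\sgn(\bbO)$. For finite subsets~$S,T$ of the plane, let~$I(S,T)$ count the pairs~$(p,q)\in S\times T$ with~$p_1<q_1$ and~$p_2<q_2$. Set~$J(S,T)=\frac12(I(S,T)+I(T,S))$, and extend~$I$ and~$J$ bilinearly. The Maslov and Alexander gradings of a state are
\[
M(\bx)=J(\bx-\bbO,\bx-\bbO)+1\,,\qquad
A_k(\bx)=J\bigl(\bx-\tfrac12(\bbX+\bbO),\bbX_k-\bbO_k\bigr)-\tfrac12(n_k-1)\,.
\]

It is convenient to look at~$G$ from behind. The rotation~$(x,y,z)\mapsto(y,x,-z)$ of space exchanges horizontal with vertical, and over with under. It therefore takes~$G$ to a diagram~$D$ of the same oriented link, in which the vertical segments still pass over. If the markings are carried along, then \emph{the vertical segments of~$D$ run from~$O$ to~$X$}. Exchanging the two coordinates preserves~$I$ and permutes the states, so~$M$ and~$A$ are given by the same formulas on~$D$. From now on we work on~$D$. Since a planar isotopy brings any diagram into grid form, we can choose~$G$ so that~$D$ satisfies the standing assumption of Section~\ref{sec:model}.

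Part~(i) of the next lemma also appears in~\cite{BC}, and the interpretation of~$I$ used for part~(ii) is that of~\cite[Lemma 2.6]{MOST}. We prove both parts in full.

\begin{lemma}\label{lem:gradings}
For every state~$\bx$, we have
\begin{enumerate}[(i)]
\item $(-1)^{M(\bx)}=(-1)^{n-1}\sgn(\bbO)\sgn(\bx)$;
\item $\displaystyle 2A(\bx)=2\sum_{p\in\bx}a(p)-\sum_{p\in\bbX\cup\bbO}a(p)+\kappa-\sum_k(n_k-1)e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have~$M(\bx)=I(\bx,\bx)+I(\bbO,\bbO)-2J(\bx,\bbO)+1$. The first two terms count the non-inversions of~$\bx$ and of~$\bbO$, so together they contribute the sign~$\sgn(\bx)\sgn(\bbO)$. The integer~$2J(\bx,\bbO)$ counts the pairs~$(p,q)\in\bx\times\bbO$ for which the inequalities~$p_1<q_1$ and~$p_2<q_2$ are both true or both false. Each of these inequalities holds for~$n(n+1)/2$ pairs, so an even number of pairs satisfy exactly one of them. Hence~$2J(\bx,\bbO)\equiv n^2\equiv n\pmod 2$.

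(ii) Let~$p$ be a lattice point. Grouping the markings by columns shows that~$I(p,\bbX_k-\bbO_k)$ counts the intersections of~$L_k$ with the horizontal ray to the right of~$p$, with upward strands counted positively. So it equals~$a_k(p)$. The ray to the left shows that~$I(\bbX_k-\bbO_k,p)=a_k(p)$ as well. Therefore
\[
J(\bx,\bbX_k-\bbO_k)=\sum_{p\in\bx}a_k(p)\,.
\]

Now let~$p$ be a corner, lying on~$L_l$, and set~$p^\pm=p\pm(\frac12,\frac12)$. The inequalities defining~$I$ are strict, so
\[
J(p,\bbX_k-\bbO_k)=\tfrac12\bigl(I(p^+,\bbX_k-\bbO_k)+I(\bbX_k-\bbO_k,p^-)\bigr)=\tfrac12\bigl(a_k(p^+)+a_k(p^-)\bigr)\,.
\]
The points~$p^\pm$ lie on opposite sides of the corner, so that~$\frac12(a(p^+)+a(p^-))=a(p)$, unless the tangent direction turns through~$\pm(1,1)$ at~$p$. In that case both points lie on the outer side of the turn, and this mean is~$a(p)-\frac12e_l$ for a left turn and~$a(p)+\frac12e_l$ for a right turn. Counted with signs, the tangent of~$L_l$ passes~$\kappa_l$ times through each of the two directions~$\pm(1,1)$. Summing over all corners, we get
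\[
J(\bbX+\bbO,\bbX_k-\bbO_k)=\sum_{p\in\bbX\cup\bbO}a_k(p)-\kappa_k\,.
\]
The claim follows from the definition of~$A_k$.
\end{proof}

\subsection{Combinatorial link Floer homology}\label{sub:HL}

The states form a basis of a chain complex over~$\bbZ_2$ whose differential lowers~$M$ by one and preserves~$A$. By~\cite[Proposition 2.15]{MOST}, its homology is
\[
\HLt(G)\cong\HLh(L)\otimes\bigotimes_{k=1}^\mu E_k^{\otimes(n_k-1)}\,,
\]
where~$E_k$ has a basis of two elements, in gradings~$(M,A)=(0,0)$ and~$(-1,-e_k)$. Taking Euler characteristics in the variables~$t^2$ gives
\begin{equation}\label{eq:chi}
\sum_{\bx}(-1)^{M(\bx)}t^{2A(\bx)}=\prod_{k=1}^\mu(1-t_k^{-2})^{n_k-1}\,\chi(\HLh(L);t^2)\,.
\end{equation}

\subsection{Euler characteristic and~$Z_D$}

Theorem~\ref{main} is obtained by combining Propositions~\ref{prop:inv} and~\ref{prop:nabla} with the following statement, and replacing each~$t_k$ by~$t_k^{1/2}$.

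\begin{proposition}\label{prop:chi}
We have~$\chi(\HLh(L);t^2)=\prod_{k=1}^\mu(t_k-t_k^{-1})\,Z_D(t)$.
\end{proposition}

\begin{proof}
Cut~$D$ at its corners, so that~$P=\bbX\cup\bbO$ and~$m_k=n_k$. The underpasses are the horizontal segments, and the overpasses are the vertical ones. Let~$U_i$ be the segment at height~$i-\frac12$. Then~$V_i$ is the vertical segment that starts at the~$O$ on~$U_i$.

For~$0\le i,j\le n$, let~$w_{i,j}$ be the weight at the lattice point of height~$i$ and abscissa~$j$. Define the matrix of mixed second differences by
\[
B_{ij}=w_{i,j}-w_{i-1,j}-w_{i,j-1}+w_{i-1,j-1}\qquad(1\le i,j\le n)\,.
\]
Go anticlockwise around the unit square with center~$v=(j-\frac12,i-\frac12)$. A vertical segment can only be crossed along the top and bottom sides, where~$w$ changes by~$w_{i,j-1}-w_{i,j}$ and by~$w_{i-1,j}-w_{i-1,j-1}$. Hence~$\delta(v)=-B_{ij}$ if~$v$ is a vertex. If it is not, then the square is either missed by~$D$ or crossed by one straight segment, and~$B_{ij}=0$. Thus~$\Lambda$ is the matrix~$-B$ with its columns permuted according to~$\bbO$, and
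\[
c(\Lambda)=(-1)^{n-1}\sgn(\bbO)\,c(B)\,.
\]

Next, consider the grid matrix~$W=(w_{i,j})_{0\le i,j\le n-1}$, whose first row and first column consist of~$1$'s. Replace each row but the first by its difference with the preceding row, then do the same with the columns. This turns~$W$ into the block sum of~$(1)$ and~$B^{(nn)}$, so~$c(B)=\det W$. Expanding this determinant and using Lemma~\ref{lem:gradings}(i), we obtain
\[
c(\Lambda)=(-1)^{n-1}\sgn(\bbO)\sum_\bx\sgn(\bx)\prod_{p\in\bx}w(p)=\sum_\bx(-1)^{M(\bx)}\prod_{p\in\bx}t^{2a(p)}\,.
\]
Finally, Lemma~\ref{lem:gradings}(ii) and Equation~\eqref{eq:chi} give
\[
Z_D(t)=\frac{t^\kappa\,c(\Lambda)}{N(P)}
=\prod_{k=1}^\mu\frac{t_k^{n_k-1}}{(t_k-t_k^{-1})^{n_k}}\;\sum_\bx(-1)^{M(\bx)}t^{2A(\bx)}
=\frac{\chi(\HLh(L);t^2)}{\prod_k(t_k-t_k^{-1})}\,.\qedhere
\]
\end{proof}

\begin{example}
The positive Hopf link is given by the anticlockwise boundaries of the squares~$[\frac12,\frac52]\times[\frac32,\frac72]$ and~$[\frac32,\frac72]\times[\frac12,\frac52]$. Here~$n=4$, $\sgn(\bbO)=1$, $\kappa=(1,1)$, $\sum_{p\in P}a(p)=(3,3)$, and
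\[
\det W=\begin{vmatrix}1&1&1&1\\ 1&1&t_2^2&t_2^2\\ 1&t_1^2&t_1^2t_2^2&t_2^2\\ 1&t_1^2&t_1^2&1\end{vmatrix}=-(t_1^2-1)^2(t_2^2-1)^2\,.
\]
So~$c(\Lambda)=(t_1^2-1)^2(t_2^2-1)^2$ and~$Z_D=1$, in agreement with the computation of paragraph~\ref{sub:hartley}.
\end{example}


\section{Other models and homology spheres}\label{sec:other}

The Conway function also has constructions by generalized Seifert surfaces~\cite{Cim}, by the Gassner representation~\cite{CE} and by Kauffman states~\cite{Zib}. Each of these is identified with~$\nabla_L$ in the cited paper, so Theorem~\ref{main} relates all of them to link Floer homology, sign included. Like the original proof, ours relies on planar diagrams. It does not address the analogous question for links in integral homology spheres, raised in~\cite[Section 4]{BC}.


\end{document}
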